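\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Transversals in Latin and row-Latin arrays\\ with half as many symbols as cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{row-Latin} array each row consists of distinct symbols, and in a
\emph{Latin} array so does each column. We prove that, for every $n\ge3$, an
$n\times n$ Latin array with at least $n^2/2$ distinct symbols has a
transversal. This was conjectured by Akbari and Alipour, and was known only for
$n\le7$ and for sufficiently large $n$. We also show that, for large $n$, the
number of symbols needed to force a transversal in an $n\times n$ row-Latin
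array is exactly $(n-1)\lfloor n/2\rfloor+2$.
\end{abstract}

\section{Introduction}

A \emph{partial transversal of length $t$} in an array is a set of $t$ cells
with distinct rows, distinct columns and distinct symbols. In an $n\times m$
array with $m\le n$, it is a \emph{transversal} if $t=m$ and a \emph{near
transversal} if $t=m-1$. An array is \emph{row-Latin} if the symbols in each
row are distinct, and \emph{Latin} if the same also holds for each column. Let
$\ell(n)$ be the smallest $N\ge n$ for which all Latin arrays of order $n$ with
$N$ or more symbols have a transversal. Define $\ell_r(n)$ in the same way for
row-Latin arrays. Akbari and Alipour \cite{AA} proposed the following.

\begin{conjecture}\label{conj:AA}
If $n\ge3$, then every Latin array of order $n$ with at least $n^2/2$ distinct
symbols has a transversal.
\end{conjecture}

Bar\'at and Nagy \cite{BN} showed that $0.75n^2$ symbols suffice.
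Independently, Best, Hendrey, Wanless, Wilson and Wood \cite{BHWWW} showed that
$(2-\sqrt2)n^2\approx0.5858n^2$ symbols suffice. They also computed $\ell(n)$
for $n\le7$, extending the values in \cite{AA}:
\begin{equation}\label{e:small}
\ell(3)=3,\quad \ell(4)=6,\quad \ell(5)=7,\quad \ell(6)=9,\quad \ell(7)=7.
\end{equation}
Later work concerns sufficiently large $n$. In that range,
Conjecture~\ref{conj:AA} was proved by Montgomery, Pokrovskiy and Sudakov
\cite{MPS} and by Keevash and Yepremyan \cite{KY}. Keevash, Pokrovskiy, Sudakov
and Yepremyan \cite{KPSY} then obtained $\ell(n)=O(n\log n/\log\log n)$, and
Montgomery \cite{Mon} obtained $\ell(n)\le250n$. These bounds are much smaller
than $n^2/2$, but they leave the conjecture open from $n=8$ up to an
unspecified order. In Section~\ref{sec:latin} we prove
Conjecture~\ref{conj:AA} in full (Theorem~\ref{th:latin}). The only
computational input is \eqref{e:small}.

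For row-Latin arrays, quadratically many symbols really are needed. The best
bounds that we know of are
\[
\tfrac12n^2-O(n)<\ell_r(n)\le\big\lceil\tfrac14(5-\sqrt5)n^2\big\rceil
\approx0.6910n^2,
\]
due to Bar\'at and Wanless \cite{BW} and to Best et al.\ \cite{BHWWW},
respectively. In Section~\ref{sec:row} we close this gap by proving
(Theorem~\ref{th:row}) that
\[
\ell_r(n)=(n-1)\lfloor n/2\rfloor+2\qquad\text{for all sufficiently large }n.
\]
Thus, for large $n$, Conjecture~\ref{conj:AA} holds with no hypothesis on the
columns, and in that setting the constant $1/2$ is best possible. Both proofs
use the augmentation arguments of Section~\ref{sec:routes}.

\section{Augmenting Routes}\label{sec:routes}

We borrow some terminology from \cite{BHWWW}. A symbol is a \emph{singleton} if
it occupies just one cell, and is a \emph{clone} otherwise; we use the same
words for its cells. The sets of symbols in row $i$ and column $j$ are $R_i$
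and $C_j$, and $A(i\mid j)$ is the array $A$ without that row and column. A
\emph{line} is a row or a column.

Let $T$ be a partial transversal of length $t$ in a row-Latin array $A$, not
necessarily square. Rows, columns and symbols that $T$ does not use are
\emph{free}. We label rows and columns so that $T=\{(k,k):k\in[t]\}$, and put
$s_k=A_{kk}$. A \emph{route from column $j_0$} is a sequence of cells
$(r_0,j_0),\dots,(r_l,j_l)$ in distinct free rows such that, for $1\le i\le l$,
we have $j_i\in[t]$ and cell $(r_{i-1},j_{i-1})$ contains $s_{j_i}$. The route
\emph{ends with} the symbol in its last cell, and it is an \emph{exit} if that
symbol is free. If a column repeats, we can shorten the route without changing
its first column or last symbol. We therefore assume that the columns are
distinct. Replacing the cells of $T$ in these columns by the cells of the route
gives three operations.

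\begin{itemize}
\item[(R1)] An exit from a free column $j$ gives a partial transversal of
length $t+1$ that uses column $j$ and all columns and symbols of $T$.
\item[(R2)] An exit from $k\in[t]$ gives a partial transversal on the same
columns as $T$, in which row $k$ is free. The only symbol lost is $s_k$.
\item[(R3)] Suppose that $k\in[t]$, that column $j$ and the symbol $A_{kj}$ are
free, and that a route from $k$ ends either with $s_k$ or with a free symbol
other than $A_{kj}$. Adding the cell $(k,j)$ as well gives a partial
transversal of length $t+1$. At most one symbol of $T$ is lost.
\end{itemize}

We find routes by processing free rows one at a time, in one of two ways. The
first is the method of Woolbright \cite{Wool} and Brouwer, de Vries and
Wieringa \cite{BVW}. The second is familiar from proofs of Drisko's theorem
(see \cite{AB,AKZ2}).

A \emph{backward search} starts with $Y=\emptyset$. To process row $r$, add to
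$Y$ the columns in which row $r$ contains a free symbol or a symbol $s_k$ with
$k\in Y$. Each column in $Y$ then has an exit within the processed rows.
Suppose that there are $e$ free columns and that $Y\subseteq[t]$ so far. Since
row $r$ has $t+e$ distinct symbols, the number of new columns is at least
\begin{equation}\label{e:back}
e+\big|\{k\in[t]\setminus Y:s_k\notin R_r\}\big|.
\end{equation}
This remains true if at earlier stages we added only some of the eligible
columns.

A \emph{forward search} from a free column $0$ starts with $Z=\{0\}$. To
process row $r$, examine its cells in the columns of $Z$, and add to $Z$ each
$k$ for which $s_k$ is found. Every examined cell is the last cell of a route
from $0$. Unless we find an exit, the number of new columns is
\begin{equation}\label{e:forward}
1+\big|\{k\in Z\setminus\{0\}:s_k\notin R_r\}\big|.
\end{equation}

The next lemma is immediate from \eqref{e:back} and (R1). Its second assertion
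is Drisko's theorem \cite{Dri}.

\begin{lemma}\label{l:growth}
If $T$ has $h$ free rows and $e$ free columns, and no free column has an exit,
then $he\le t$. In particular, an $n\times m$ row-Latin array with $n\ge2m-1$
has a transversal.
\end{lemma}

\section{Latin Arrays}\label{sec:latin}

We will bound the number of singletons in a minimal counterexample to
Conjecture~\ref{conj:AA} from above and from below. The upper bound starts with
a result on rectangles. For $j=0$ it is close to Theorem~\ref{th:AKZ} below,
but the additive constant matters for small orders.

\begin{lemma}\label{l:rect}
Let $d\ge6$, and let $i,j\ge0$ satisfy $i+j\ge\lfloor d/2\rfloor$. Every
$(d+i)\times(d+j)$ Latin array $A$ has a partial transversal of length $d$.
\end{lemma}

\begin{proof}
Suppose that a longest partial transversal $T$ has length $t<d$, with $h$ free
rows and $e$ free columns. By transposing, assume that $h\ge e$. We have
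$h+e\ge\lfloor d/2\rfloor+2\ge5$, so Lemma~\ref{l:growth} gives
\[
he\le t\le2(h+e)-4.
\]
Hence either $e=2$, $h\ge3$ and $t=2h$, or $e=1$ and $t\le2h-2$.

Let $0$ be a free column. It contains at least $h$ free symbols, all in rows of
$T$. Choose a set $O\subseteq[t]$ of $h$ such rows. By (R1) and (R3),
\begin{itemize}
\item[$(*)$] there is no exit from $0$; and for $k\in O$, every exit from $k$
ends with $A_{k0}$ and no route from $k$ ends with $s_k$.
\end{itemize}

First suppose that $e=2$. In whatever order the rows are processed, a backward
search adds exactly two columns per row and finishes with $Y=[t]$. Define $O'$
like $O$, using the other free column. Every $k\in[t]$ has an exit, so $(*)$
shows that $O$ and $O'$ are disjoint. They therefore partition $[t]$, and by
$(*)$ each column has at most one free symbol in the free rows. Let the first
row of a search have its free symbols in columns $a$ and $b$. Any other free
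row $r$ has at least four symbols that are free or belong to $\{s_a,s_b\}$.
Processing $r$ second shows that only two of these lie outside columns $a$ and
$b$. Thus $A_{ra}$ is one of them, and it can only be $s_b$. As there are at
least two choices for $r$, column $a$ repeats a symbol, a contradiction.

Now suppose that $e=1$. A \emph{loop} is an exit from a column of $O$ that
meets no other column of $O$. Repeatedly choose a shortest loop sharing no row
or column with those already chosen. Stop when there is none, or when it would
use all of the remaining free rows. Let $K$ be the set of starting columns of
the chosen loops, $P$ the set of all their columns, and $G\ne\emptyset$ the set
of remaining free rows. Then $|P|+|G|=h$. The symbols $A_{k0}$ are distinct, so
$(*)$ implies that
\begin{itemize}
\item[$(**)$] if a route from $O\cup\{0\}$ shares neither a row nor its
starting column with a chosen loop, then it does not end with $s_x$ for any
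column $x$ of that loop.
\end{itemize}
Indeed, otherwise we could continue the route along the loop.

Fix $r^*\in G$ and put $Z=\{0\}\cup(O\setminus K)$. For each row
$r\in G\setminus\{r^*\}$ in turn, take a cell of $r$ in a column of $Z$ whose
symbol is not in $\{s_x:x\in Z\setminus\{0\}\}$. Inductively, this is the last
cell of a route from $\{0\}\cup(O\setminus K)$ within the columns $Z$ and the
processed rows. Its symbol is not free, by $(*)$ and the stopping rule. By
$(**)$ it is $s_x$ for some $x\notin Z\cup P$, and we add $x$ to $Z$. At the
end,
\[
|Z\cup P|=(1+h-|K|)+(|G|-1)+|P|=2h-|K|.
\]

Consider the cells of row $r^*$ in the columns $Z\cup P$. By $(*)$ and $(**)$,
none contains $s_k$ with $k\in K$. We claim that at most one contains a free
symbol. A free symbol in a column of the loop from $k$ would be $A_{k0}$. It
would either give a shorter loop or repeat $A_{k0}$ in the last column of the
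loop, so there is no such symbol. A free symbol in a column of $Z$ gives a
further loop, which must use every row of $G$. If $|G|\ge2$, the column must
therefore be the last one added to $Z$. If $|G|=1$, this loop is a single cell,
and hence so is every chosen loop. Then $|K|=h-1$, and again there is only one
possible column. This proves the claim. It follows that $2h-|K|-1\le t-|K|$,
contrary to $t\le2h-2$.
\end{proof}

Let $\nu(A)$ be the greatest length of a partial transversal of $A$ consisting
of singletons. As in \cite{BN}, we apply K\"onig's theorem to the singletons.

\begin{lemma}\label{l:few}
Let $A$ be a transversal-free Latin array of order $n$. Put $\nu=\nu(A)$ and
$d=n-\nu$, and suppose that $d\ge6$. Then, for some $a\le d/2-1$, there are $a$
lines that together contain all but at most $(\nu-a)(3d/2-a-2)$ of the
singletons.
\end{lemma}

\begin{proof}
Let $Q$ be a partial transversal of $\nu$ singletons. By K\"onig's theorem, the
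singletons are covered by lines $X_1,\dots,X_\nu$, with each cell of $Q$ in
exactly one of them. Let $\gamma_k$ count the singletons in $X_k$ that are in
no earlier line. Ordering the lines greedily, we have
$\gamma_1\ge\dots\ge\gamma_\nu$. Put $b=\lfloor d/2\rfloor$. If $\nu<b$, take
$a=\nu$. If $\gamma_k<d+b-k$ for some $k\le b$, take $a=k-1$. We may thus
assume that $\nu\ge b$ and $\gamma_k\ge d+b-k$ for all $k\le b$.

For $k=b,b-1,\dots,0$, we construct a partial transversal $T_k$ of length $n-k$
that avoids $X_1,\dots,X_k$ and has at most $d+b-k$ clones. The existence of
$T_0$ is a contradiction. Let $Q'$ consist of the cells of $Q$ in
$X_{b+1},\dots,X_\nu$. Deleting $X_1,\dots,X_b$ and all lines that meet $Q'$
leaves a $(d+i)\times(d+j)$ array with $i+j=b$. So Lemma~\ref{l:rect} extends
$Q'$ to a suitable $T_b$.

Given $T_k$ with $k\ge1$, put $t=n-k$ and $p=d+b-k$. By symmetry, assume that
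$X_k$ is a column. If a singleton counted by $\gamma_k$ is in a free row, add
it to $T_k$. Otherwise $X_k$ has singletons in at least $p$ of the rows in
$[t]$. Choose a free row $r$ that is not among $X_1,\dots,X_{k-1}$. It contains
at most $p$ symbols of $T_k$. If its symbol in $X_k$ is free, add that cell. If
not, row $r$ has free symbols in at least $t+1-p$ of the columns in $[t]$. Some
index in $[t]$ belongs to both sets, and (R3) applies with a one-cell route. In
each case we add at most one clone, and we obtain $T_{k-1}$.
\end{proof}

For the lower bound we choose a near transversal as in
\cite[Lemma~2]{BHWWW}, but we count third and later occurrences of symbols.
Define
\[
\Lambda(c)=\tfrac12c(2n-5-c)-\tfrac12(n-1).
\]
This function is increasing for $c\le n-3$, and $\Lambda(n-2)=\Lambda(n-3)$.

\begin{lemma}\label{l:many}
Let $A$ be a transversal-free Latin array of order $n$ with at least $n^2/2$
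symbols. Suppose that $A(i\mid j)$ has a transversal, and put
$c=|C_j\setminus R_i|$. Then $c\le n-2$, and $A(i\mid j)$ has a transversal $T$
such that at least $\Lambda(c)$ singletons of $A$ lie outside row $i$, column
$j$ and $T$.
\end{lemma}

\begin{proof}
Take $i=j=0$. Choose $T=\{(k,k):k\in[n-1]\}$ to use as few symbols of
$R_0\cup C_0$ as possible. The symbol $A_{00}$ is not free, and by (R3) no pair
$A_{0k},A_{k0}$ consists of two different free symbols. Hence at most $n-1$ of
the $n+c$ symbols in $R_0\cup C_0$ are free. So there is a set
$L\subseteq[n-1]$ of $c+1$ indices $k$ with $s_k\in R_0\cup C_0$, and in
particular $c\le n-2$. Also, the set $W$ of symbols in row $0$, column $0$ or
$T$ has size at most $2n-2$.

Call a cell $(x,y)$ \emph{inner} if $x,y\in[n-1]$ and $x\ne y$. For each clone
outside $W$, mark two of its cells. If possible, take them to be $(x,y)$ and
$(y,x)$ for a pair $\{x,y\}$ that meets $L$. Let $\Sigma$ be the graph on
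$[n-1]$ formed by the pairs marked in this way. An inner cell is \emph{spare}
if its symbol is in $W$ or it is an unmarked clone. Suppose that there are $B$
spare cells and $\sigma'$ inner singletons, and let $m_s$ be the number of
occurrences of symbol $s$. The $3n-2$ cells that are not inner all have symbols
in $W$, so
\begin{equation}\label{e:spare}
0\le\sum_s(2-m_s)=2|W|-(3n-2)+\sigma'-B\le n-2+\sigma'-B.
\end{equation}

If $\{x,y\}$ meets $L$, then $A_{xy}$ and $A_{yx}$ are not two different
symbols outside $W$. Otherwise, exchanging these cells for $(x,x)$ and $(y,y)$
would improve $T$. Hence every pair that meets $L$ and is not an edge of
$\Sigma$ supplies a spare cell.

Next, let $xvy$ be a path in $\Sigma$. If $(x,y)$ were not spare, then the
cells $(v,x)$, $(x,y)$ and $(y,v)$ would contain three different symbols
outside $W$. As $\{v,x,y\}$ meets $L$, they would improve $T$. So $(x,y)$ is
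spare, and likewise $(y,x)$. Thus $\{x,y\}$ supplies at least one spare cell
beyond those counted above. Writing $\deg$ for degree in $\Sigma$, the number
of such pairs $\{x,y\}$ is at least
\begin{align*}
\frac12\sum_{x:\,\deg x>0}\Big(\frac1{\deg x}\sum_{v\sim x}\deg v-1\Big)
&\ge\frac12\sum_{xv\in E(\Sigma)}
\Big(\frac{\deg v}{\deg x}+\frac{\deg x}{\deg v}\Big)-\frac{n-1}2\\
&\ge|E(\Sigma)|-\frac{n-1}2.
\end{align*}
Therefore $B\ge\binom{n-1}2-\binom{n-2-c}2-\frac{n-1}2$, and \eqref{e:spare}
gives $\sigma'\ge\Lambda(c)$.
\end{proof}

We can now prove Conjecture~\ref{conj:AA}. The choice of counterexample and the
division into two cases are adapted from the treatment of focused and unfocused
arrays in \cite{BHWWW}.

\begin{theorem}\label{th:latin}
Let $A$ be a Latin array of order $n\ge3$. If $A$ has at least $n^2/2$ distinct
symbols, then $A$ has a transversal.
\end{theorem}

\begin{proof}
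Take a counterexample of least order and, subject to that, with the most
symbols. Put $\nu=\nu(A)$ and $d=n-\nu$. By \eqref{e:small}, $n\ge8$. Deleting
the row and column of a singleton leaves a transversal-free array, and there is
no such array of order $7$. Hence $d\ge8$. If $A_{ij}$ is a clone, then putting
a new symbol in cell $(i,j)$ creates a transversal. So Lemma~\ref{l:many}
applies to every clone. Call a line \emph{full} if it consists of singletons.

\medskip\noindent\emph{Case 1: every singleton lies in a full line.}
Let there be $x$ full rows and $y$ full columns, where we may assume that
$x\ge y\ge0$. Since $\nu<n$, we have $\nu=x+y$. The clones form a
$(d+y)\times(d+x)$ subarray. It has no partial transversal of length $d$, since
one could be completed with singletons. Lemma~\ref{l:rect} gives
$\nu\le d/2-1$, and hence
\begin{equation}\label{e:nu}
\nu\le\min\{n-8,(n-2)/3\}\le(n-5)/2.
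\end{equation}
Lemma~\ref{l:growth} gives $(x+1)(y+1)<d$, so $y^2<n-y$. The number of
singletons is therefore $\sigma=\nu(n-y)+y^2<(\nu+1)(n-y)$.

As $A$ has at least $n^2/2$ symbols, the sum of $m_s-2$ over all clones $s$ is
at most $\sigma$. Fix a row $i$ that is not full. The sum of $|R_i\cap C_j|$
over the $n-y$ columns that are not full equals the sum of $m_s$ over the $n-y$
clones in row $i$. This is at most $2(n-y)+\sigma$. So for one of these columns
$|R_i\cap C_j|\le\nu+2$, and then $|C_j\setminus R_i|\ge(n+1)/2$ by
\eqref{e:nu}. Each full line contains at most $n-2$ of the singletons counted
in Lemma~\ref{l:many}. Hence
\[
\nu(n-2)\ge\Lambda\big((n+1)/2\big)=(3n^2-12n-7)/8.
\]
This contradicts $\nu\le(n-2)/3$ if $n\ge10$, and $\nu\le n-8$ if
$n\in\{8,9\}$.

\medskip\noindent\emph{Case 2: some singleton $A_{ij}$ lies in no full line.}
Here $n\ge9$, since $\nu\ge1$. Let $\Psi$ be the set of symbols of $A$ that are
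missing from $A(i\mid j)$. That array has fewer than $(n-1)^2/2$ symbols, so
$|\Psi|\ge n$, and $|\Psi|\ge n+1$ if $n$ is odd. By transposing, assume that
$z=|\Psi\cap C_j|\ge|\Psi\cap R_i|$. These two sets cover $\Psi$ and share
$A_{ij}$, so $z\ge(n+2)/2$ for either parity of $n$. Every symbol of
$\Psi\setminus R_i$ is a singleton, so column $j$ contains at least $n+1-z$
singletons, including $A_{ij}$.

Choose a clone $A_{i'j}$, with $A_{i'j}\notin\Psi$ if possible. No other symbol
of row $i'$ is in $\Psi$. If $A_{i'j}\in\Psi$, then $C_j\subseteq\Psi$ and
$|C_j\setminus R_{i'}|=n-1$, contrary to Lemma~\ref{l:many}. So
$z\le|C_j\setminus R_{i'}|\le n-2$. Let $T$ be given by Lemma~\ref{l:many} for
the cell $(i',j)$, and let $\tau$ be the number of singletons outside $T$. Then
$\tau\ge\Lambda(z)+n+1-z$. This bound is concave in $z$. Evaluating it at
$z=(n+2)/2$ and $z=n-2$ gives
\begin{equation}\label{e:lower}
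\tau\ge\min\Big\{\frac{3n^2-6n-20}8,\ \frac{n^2-6n+13}2\Big\}.
\end{equation}

Every line meets $T\cup\{(i',j)\}$, and so contributes at most $n-1$ to $\tau$.
By K\"onig's theorem, $\tau\le(n-1)(n-8)$. For $n=9,10,11$ this is $8,18,30$,
whereas \eqref{e:lower} gives $20,26.5,34$. So $n\ge12$, and the minimum in
\eqref{e:lower} is attained by its first term. By Lemma~\ref{l:few},
\[
\tau\le a(n-1)+(\nu-a)(3d/2-a-2)
\]
for some $a$ with $0\le a\le d/2-1$. The right side is convex in $a$, and
equals $\nu(3d/2-2)$ at both ends of this interval. Therefore
\[
\frac{3n^2-6n-20}8\le\tau\le(n-d)\Big(\frac{3d}2-2\Big)\le\frac{(3n-4)^2}{24}.
\]
The outer inequality is equivalent to $6n\le76$, so $n=12$. But then the
integer $\tau$ lies between $42\frac12$ and $42\frac23$, which is impossible.
\end{proof}

\section{Row-Latin Arrays}\label{sec:row}

Throughout this section $n$ is sufficiently large. We first treat arrays with
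$n$ rows and at most $0.51n$ columns. We then show that these are the only
obstructions in a square array with about $n^2/2$ symbols.

\subsection{Narrow Arrays}

The \emph{excess} of an array is its number of cells minus its number of
symbols. It does not increase on passing to a subarray. The case $u=1$ in the
next proof also follows from the description of the extremal cases of Drisko's
theorem in \cite{AKZ2}.

\begin{lemma}\label{l:narrow}
A transversal-free $n\times m$ row-Latin array with $m\le0.51n$ has excess at
least $(n-1)(\lceil n/2\rceil+1)$.
\end{lemma}

\begin{proof}
Take a counterexample $A$ with the fewest columns and, subject to that, with
the most symbols. Let it have $N$ symbols, and put $u=2m-1-n$ and
$g=m-\lceil n/2\rceil-1$. By Lemma~\ref{l:growth}, $1\le u\le0.02n$. Also
$u\in\{2g+1,2g+2\}$. We obtain a contradiction by showing that
\begin{equation}\label{e:goal}
N\le m+(n-1)g.
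\end{equation}
A near transversal has $h=m-u$ free rows. We record three facts, of which the
first two do not use the extremal choice of $A$.
\begin{itemize}
\item[(a)] If a partial transversal avoids a set of at most four rows, then
some near transversal contains all its symbols and avoids the same rows.
Indeed, $2(n-4-t)>t$ for $t\le m-2$, so Lemma~\ref{l:growth} and (R1) can be
applied repeatedly.
\item[(b)] For any near transversal, a free row contains at most $u$ free
symbols. To see this, process that row first in a backward search. Each of the
other $h-1$ rows adds a column, and $|Y|\le m-1$.
\item[(c)] If $A_{i0}$ is a clone, then some near transversal avoids row $i$
and column $0$, by the choice of $A$. Any such near transversal contains the
symbol $A_{i0}$, and at most $u-1$ of its free rows lack that symbol. This
follows from \eqref{e:forward} by processing row $i$ first in a forward search,
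since $|Z|\le m=1+h+(u-1)$.
\end{itemize}

Suppose that $u\ge3$, so that $g\ge1$ and $u\le4g$. Deleting the rows and
columns of $u$ singletons in distinct lines would leave a
$(2(m-u)-1)\times(m-u)$ array, which has a transversal. So at most $u-1$ lines
suffice to cover the singletons. By (a) and (b), each row has at most $u$
singletons. Each column is avoided by a near transversal, by minimality. By
(R1) and (R3), the singletons of that column lie in rows $k\in[m-1]$ such that
column $k$ has no exit, and a backward search leaves at most $u-1$ such $k$.
Hence there are at most $u^2$ singletons. By (c), each clone occurs at least
$m-2u$ times. Thus
\[
N\le u^2+\frac{nm}{m-2u}\le0.08ng+1.1n,
\]
which implies \eqref{e:goal}.

If $u\le2$, then $g=0$ and we must show that all rows have the same set of
symbols. Suppose that $u=1$ and that row $r$ lacks some symbol. By (a), a near
transversal contains that symbol and avoids row $r$. Then row $r$ has two free
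symbols, contrary to (b). This argument applies to every large transversal-free
row-Latin array with $u=1$.

Finally, let $u=2$, so that $n=2m-3$ and $h=m-2$. We first show that there are
no singletons. If $A_{ij}$ is one, then $A(i\mid j)$ is transversal-free and
has $u=1$, so all its rows have the same set $S$ of $m-1$ symbols. No symbol of
column $j$ is in $S$. By (a) and (b), row $i$ contains a symbol of $S$, say in
column $0$. By Lemma~\ref{l:growth}, $A(i\mid j)$ has a near transversal
avoiding column $0$. Regard it as a partial transversal of $A$ with column $j$
deleted, where it has $m-1$ free rows. A forward search that processes row $i$
first must find an exit. We obtain a partial transversal on all columns except
$j$, with all its symbols in $S$. Any cell of column $j$ in a free row
completes it, a contradiction.

Next, each symbol $\alpha=A_{i0}$ is missing from at most three rows. Suppose
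otherwise, and choose a near transversal as in (c) with as many free rows
lacking $\alpha$ as possible. There is at most one, so at least three rows in
$[m-1]$ lack $\alpha$. Let $s_a=\alpha$. Run a backward search on $m-4$ free
rows, other than row $i$, that contain $\alpha$. It cannot reach column $a$,
as that would give an exit from $0$. So it reaches all but at most two of the
other columns in $[m-1]$, including some $k$ for which row $k$ lacks $\alpha$.
Now (R2) frees row $k$, contrary to our choice.

Suppose that $N>m$, so that every row lacks a symbol. We can then find distinct
rows $r_1,\dots,r_4$ and distinct symbols $\alpha_1,\dots,\alpha_4$ with
$\alpha_k\notin R_{r_k}$. At least seven rows contain all four symbols.
Applying Lemma~\ref{l:growth} with the roles of columns and symbols exchanged,
we find a partial transversal in these seven rows containing
$\alpha_1,\dots,\alpha_4$. By (a), some near transversal contains these symbols
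and avoids $r_1,\dots,r_4$. Start a backward search with $r_1$. It adds exactly
two columns, by \eqref{e:back} and (b). Continue with a row $r_k$, $k\ge2$,
such that the near transversal has $\alpha_k$ in neither of these columns. This
adds at least two more. At the end $|Y|\ge h+2=m$, a contradiction.
\end{proof}

\subsection{Square Arrays}

Let $A$ be a row-Latin array of order $n$. For each symbol that occurs at most
$\sqrt n$ times, choose one of its cells, and let $\Gamma$ be the set of chosen
cells. At most $n^{3/2}$ symbols are not represented. The \emph{list} $L_j$ is
the set of symbols in the cells of $\Gamma$ in column $j$, so different lists
are disjoint. Put $w=\lceil n^{0.9}\rceil$. Row $r$ is \emph{good for} column
$j$ if $|R_r\cap L_j|\le w$. For each $j$, at most $n^{3/2}/w<w$ rows are not
good.

Given a partial transversal $T$, let $q_r$ be the number of its symbols that
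are not in $R_r$. If column $j$ is free, a free symbol of $L_j$ is
\emph{usable} if it can play the role of $A_{kj}$ in (R3).

\begin{lemma}\label{l:usable}
Let $T$ have length $t$, let $j$ be a free column with no exit, and let $r$ be
a free row that is good for $j$. Then $2t-n-q_r\ge0$, and all but at most
$2t-n-q_r+3w$ of the free symbols in $L_j$ are usable.
\end{lemma}

\begin{proof}
Delete the free columns other than $j$. Run a backward search with row $r$
first, and let each later row add just one column. By \eqref{e:back},
$|[t]\setminus Y|\le2t-n-q_r$. Following the cells by which columns were added
gives an exit $E_k$ from each $k\in Y$. If two of these exits share a row other
than $r$, then they share a cell and end with the same symbol.

All free symbols of column $j$ lie in rows of $T$. Let $K$ be the set of
$k\in Y$ such that $(k,j)\in\Gamma$ and $A_{kj}$ is free but not usable. It
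suffices to show that $|K|\le3w$, so suppose otherwise. For $k\in K$, every
exit from $k$ ends with $A_{kj}$. These symbols are distinct, so the exits
$E_k$ with $k\in K$ share no row except $r$. At most $w$ of them finish in row
$r$, so there are more than $2w$ other free rows. Choose $g=\lceil n/w\rceil$
of these rows that are good for $j$. Remove from $K$ the at most $g$ indices
$k$ for which $E_k$ meets a chosen row. Then $|K|\ge2w$.

Put $Z_0=K$. For $1\le i\le g$, examine the cells of the $i$th chosen row in
the columns $Z_{i-1}$, and let $Z_i$ consist of $K$ and all $x$ for which $s_x$
is found. Each examined cell is the last cell of a route from some $k\in K$
within the chosen rows. If its symbol is free, then it is $A_{kj}\in L_j$, so
at most $w$ of these cells have free symbols. Its symbol is not $s_k$, since
$A_{kj}$ is not usable. Nor is it $s_{k'}$ for another $k'\in K$, since
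continuing along $E_{k'}$ would give an exit from $k$ ending with $A_{k'j}$.
Therefore $|Z_i|\ge|K|+|Z_{i-1}|-w\ge|Z_{i-1}|+w$. This gives $|Z_g|>n$, a
contradiction.
\end{proof}

We will use random processes that select at most one symbol from each list,
each time uniformly from at least $w$ candidates. Any $w$ given symbols are all
selected with probability at most $w^{-w}$. So the probability that some set
$R_r$ contains $w$ selected symbols is at most
\begin{equation}\label{e:random}
n\binom nw w^{-w}=o(1).
\end{equation}
Call a partial transversal $Q\subseteq\Gamma$ \emph{spread} if each $R_r$
contains at most $w$ of its symbols. A \emph{greedy selection} goes through the
columns in order. Whenever the current column has at least $w$ cells of
$\Gamma$ in rows not yet used, it takes one of them uniformly at random. By
\eqref{e:random} some outcome is spread, and we always fix such an outcome. The
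same can be done with any subset of $\Gamma$.

\begin{lemma}\label{l:complete}
Let $Q$ be a spread partial transversal of length $q$. Suppose that the columns
can be numbered $1,\dots,n$ so that $Q$ lies in the first $(n+q)/2-3w$ columns
and
\[
|L_j|\ge2j-n-q+11w\qquad\text{for all }j.
\]
Then $A$ has a transversal.
\end{lemma}

\begin{proof}
Taking $j=n$ shows that $q\ge11w$. Starting with $T=Q$, we cover one more
column at each step. A free column becomes \emph{urgent} once symbols from its
list have entered $T$ a total of $w$ times. A step runs as follows.
\begin{itemize}
\item[(i)] Let $j$ be an urgent free column if there is one, and otherwise the
first free column.
\item[(ii)] If no free row is good for $j$, apply (R2) with a one-cell exit to
free a row that is good for $j$.
\item[(iii)] If $j$ has an exit, apply (R1). Otherwise, select a usable symbol
of $L_j$ uniformly at random and apply (R3).
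\end{itemize}
We abort if some $R_r$ contains $w$ selected symbols. By \eqref{e:random}, it
suffices to show that, until then, (ii) is possible and each selection in (iii)
has at least $w$ candidates.

Operation (ii) is needed only when fewer than $w$ rows are free, and hence
fewer than $w$ times. Each time, it reduces each $q_r$ by at most one.
Operation (iii) reduces $q_r$ by at most one, and only when it selects a symbol
of $R_r$. Since $Q$ is spread, we always have $q_r\ge q-3w\ge8w$ for every $r$.
A free row $r$ has at least $q_r$ free symbols in the columns of $T$, so (ii)
is possible.

Initially $T$ has no symbol from the list of a free column. Each step
introduces at most two symbols from the lists of columns that remain free. So
at most $2n/w$ columns ever become urgent, and none waits more than $2n/w$
steps. Consequently, in (iii) at most $2w$ symbols of $L_j$ are in $T$. Also,
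the length $t$ of $T$ satisfies
\[
t\le\max\{j,(n+q)/2-3w\}+w.
\]
If $j$ has no exit, then Lemma~\ref{l:usable} gives $2t\ge n+q-3w$, and hence
$t\le j+w$. By the same lemma, the number of usable symbols is at least
\[
|L_j|-2w-(2j-n-q+5w)-3w\ge w.\qedhere
\]
\end{proof}

In one extreme case we need the following result of Aharoni, Kotlar and Ziv
\cite{AKZ1}.

\begin{theorem}\label{th:AKZ}
Given $k$ matchings in a bipartite graph, each of size at least
$\lceil3k/2\rceil+1$, one can choose an edge from each so that the $k$ chosen
edges are pairwise disjoint.
\end{theorem}

\begin{lemma}\label{l:square}
Let $A$ be a row-Latin array of order $n$ with at least $n^2/2-n$ symbols. If
every subarray with $n$ rows and at most $0.51n$ columns has a transversal,
then so does $A$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. We pass
to subsequences whenever convenient. Note that $|\Gamma|\ge(1/2-o(1))n^2$.

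Number the columns so that $|L_1|\le\dots\le|L_n|$, and make a greedy
selection. Let $Q_i$ be its part in the first $i$ columns, let $j_0$ be the
largest $i$ with $2i\le n+|Q_i|-6w$, and put $q=|Q_{j_0}|$. Then
$j_0=(n+q)/2-O(w)$. By Lemma~\ref{l:complete}, some $j$ has
$|L_j|<2j-n-q+11w$. We may assume that $q/n\to x$ and $(2j-n-q)/n\to y$. Then
$x,y\ge0$ and $x+y\le1$.

The first $j$ lists have size at most $(y+o(1))n$, and $j\ge j_0-o(n)$. Suppose
that the last $p$ of the first $j_0$ columns meet $Q_{j_0}$, with $p$ maximal.
Then the first $j_0-p$ lists have size at most $q-p+w$. These two observations
show that the first $j_0$ columns contain at most $(\beta+o(1))n^2$ cells of
$\Gamma$, where
\[
2\beta=\min\big\{(1+x)y,\ x\max(1+x,2y)\big\}.
\]
The other columns contain at most $(y^2+1-x-y+o(1))n^2/2$ cells of $\Gamma$.
Hence $x+y-y^2\le2\beta$. The first term in the minimum gives
$x\le y(x+y)\le y$. The second gives $y(1-y)\le x\max(x,2y-1)$. Since
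$x\le1-y$ and $\max(x,2y-1)\le y$, it follows that either $x=0$ or $x=y=1/2$.

In each case we will find a subarray $D$ in which every line has only $o(n)$
cells outside $\Gamma$. We will then find a partial transversal $P$ of length
$(1/2+o(1))n$ whose free lines all belong to $D$. The \emph{load} of a line is
the number of its cells that are in $\Gamma$ and contain a symbol of $P$. Any
two loads sum to at most $|P|+1$. We claim that for every such $P$,
\begin{equation}\label{e:load}
\text{some free line has load }(1/2-o(1))n.
\end{equation}
The free lines form a square of order $k=(1/2+o(1))n$. The cells of $\Gamma$ in
this square with free symbols do not complete $P$. By Hall's theorem, they miss
some $a\times b$ or $b\times a$ subarray with $a\le b$ and $a+b=k+1$. That
subarray has at least $a(b-o(n))$ cells of $\Gamma$, all with symbols of $P$.
For $a\ge2$ this number exceeds $|P|$. So $a=1$, which proves \eqref{e:load}.

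\medskip\noindent\emph{Case 1: $x=0$.}
Here $\beta=0$, so all but $o(n^2)$ cells in the last $\lfloor n/2\rfloor$
columns are in $\Gamma$. Deleting $o(n)$ lines gives $D$, with $(1-o(1))n$ rows
and $(1/2-o(1))n$ columns. By hypothesis, the columns outside $D$ have a
transversal $P$. Any free row has at least $n-|P|$ free symbols. One of these
lies in a free column, or in a column whose cell of $P$ is in a row of $D$. So
we can cover the row by adding or replacing one cell, without freeing any line
outside $D$. Do this for each of the $o(n)$ free rows outside $D$.

Let $X$ be the line given by \eqref{e:load}. If $X$ is a row, cover it in the
same way. Suppose that $X$ is column $i$. It has at least $(1/2-o(1))n$ cells
of $\Gamma$ with free symbols. If one is in a free row, add it to $P$.
Otherwise take a free row $r$ that is good for $i$. All but $o(n)$ symbols of
$P$ are in $L_i$, so row $r$ has only $o(n)$ symbols that are in $P$ or $L_i$.
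Hence (R3), with a one-cell route in row $r$, covers $X$. In all cases $X$ is
now covered, and its load is still $(1/2-o(1))n$. Every free line therefore has
load $o(n)$, contrary to \eqref{e:load}.

\medskip\noindent\emph{Case 2: $x=y=1/2$.}
Here $j=(1-o(1))n$. Given the size of $\Gamma$, all lists have size
$(1/2+o(1))n$, apart from those of $o(n)$ exceptional columns. For fixed
$\eta\in(0,0.1)$, there is no spread partial transversal of length
$\lceil(1/2+\eta)n\rceil$. Otherwise we could number the exceptional columns
first and its columns next, and apply Lemma~\ref{l:complete}. So the set $I$ of
rows used by our whole greedy selection has size at most $(1/2+o(1))n$. The set
$J$ of non-exceptional columns that it skips has size at least $(1/2-o(1))n$.
Each column in $J$ has fewer than $w$ cells of $\Gamma$ outside the rows $I$.

Suppose that $\Omega(n^2)$ cells of $\Gamma$ lie outside the rows $I$. Make a
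new greedy selection, using only the cells of $\Gamma$ in $I\times J$ and those
in neither the rows $I$ nor the columns $J$. It takes $(1/2-o(1))n$ cells of
the first kind and $\Omega(n)$ of the second, a contradiction. So $\Gamma$
differs in only $o(n^2)$ cells from the union of the rows $I$. Deleting $o(n)$
lines gives $D$, with $(1/2+o(1))n$ rows and $(1-o(1))n$ columns.

By Lemma~\ref{l:growth}, the rows outside $D$ contain a partial transversal $P$
of length $\lfloor n/100\rfloor$ that covers all columns outside $D$. At most
one line has load greater than $n/150$. If this is a free line of $D$, cover it
by adding a cell of $\Gamma$. At most $n/2$ rows outside $D$ are now free. Each
has at least $0.97n$ cells with a free column and a free symbol, and these
cells form a matching between columns and symbols. By Theorem~\ref{th:AKZ}, we
can extend $P$ to cover all of these rows. It now has length $(1/2+o(1))n$, and
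every free line has load at most $(\frac1{150}+\frac12-\frac1{100}+o(1))n$.
This contradicts \eqref{e:load}.
\end{proof}

We now determine $\ell_r(n)$. The lower bound is Drisko's example \cite{Dri}
padded with singletons (compare \cite{BW}); the new part is the upper bound.

\begin{theorem}\label{th:row}
For all sufficiently large $n$, we have $\ell_r(n)=(n-1)\lfloor n/2\rfloor+2$.
\end{theorem}

\begin{proof}
Put $m=\lceil n/2\rceil+1$, so that $n^2-(n-1)m=(n-1)\lfloor n/2\rfloor+1$. A
row-Latin array of order $n$ with more symbols than this has excess less than
$(n-1)m$, and so do its subarrays. By Lemmas~\ref{l:narrow}
and~\ref{l:square}, it has a transversal.

For the lower bound, let $\lceil n/2\rceil$ rows begin with $0,1,\dots,m-1$,
and let the other rows begin with $1,\dots,m-1,0$. Fill the remaining cells
with singletons. This array has $m+n(n-m)=(n-1)\lfloor n/2\rfloor+1$ symbols. A
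transversal would use each of $0,\dots,m-1$ once in the first $m$ columns.
Summing modulo $m$ shows that these $m$ cells would all lie in rows of the same
type. There are fewer than $m$ rows of each type, so there is no transversal.
\end{proof}

This construction works for every $n\ge2$. We have not computed an order beyond
which the upper bound holds, and we do not know whether the formula in
Theorem~\ref{th:row} is valid for all $n\ge2$.

\end{document}
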